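\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\sH{{\mathfrak H}}
\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\fC{{\mathsf C}}
\def\fD{{\mathsf D}}
\def\fE{{\mathsf E}}
\def\fN{{\mathsf N}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Numerical Range of Quasi-Sectorial Semigroups]
{The Optimal Domain for the Numerical Range of Quasi-Sectorial Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

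\begin{abstract}
For every $\alpha\in(0,\pi/2)$ we find the smallest set $\Lambda(\alpha)$ that contains the numerical range of $\exp(-tS)$ for all $t\ge0$ and all maximal sectorial operators $S$ of semi-angle $\alpha$. Its boundary consists of two arcs of logarithmic spirals and a third explicit arc, and each of its points is attained with a real $2\times2$ generator. It is a proper subset of the domain $\Omega(\alpha)$ of Arlinski\u{\i} and Zagrebnov. As a consequence we obtain the sharp inequality $\|\IM\exp(-tS)\|\le e^{-\alpha\cot\alpha}\sin\alpha$ and the sharp lower bound for $\RE\exp(-tS)$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\sH$ is a complex Hilbert space whose inner product $(\cdot,\cdot)$ is linear in the first argument. We write $\cL(\sH)$ for the bounded operators on $\sH$, and $I_\sH$, $I_2$ for the identity operators on $\sH$ and $\dC^2$. If $T\in\cL(\sH)$, then $\RE T=(T+T^*)/2$ and $\IM T=(T-T^*)/2i$. Inequalities between self-adjoint operators are understood in the sense of quadratic forms.

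\subsection{Numerical range and supporting half-planes}

\begin{definition}
The \textit{numerical range} of a linear operator $A$ in $\sH$ is
\[
W(A):=\{(Au,u):\ u\in\dom A,\ \|u\|=1\}.
\]
\end{definition}

This set is convex (the Hausdorff--Toeplitz theorem, see \cite{Ka}), so it can be localized by half-planes. For $T\in\cL(\sH)$ and real $\theta,h$, the inclusion $W(T)\subseteq\{z:\RE(e^{-i\theta}z)\le h\}$ means that
\[
\RE(e^{-i\theta}T)=\cos\theta\,\RE T+\sin\theta\,\IM T\le h\,I_\sH .
\]

The real matrices
\[
M(p,q):=\begin{pmatrix}p&q\\-q&-p\end{pmatrix},\qquad p,q\in\dR,
\]
will appear both in our estimates and in our examples. They satisfy $M(p,q)^2=(p^2-q^2)I_2$ and $\RE M(p,q)=\diag(p,-p)$, and
\begin{equation}\label{eig}
\RE\bigl(e^{-i\theta}M(p,q)\bigr)\ \text{ has the eigenvalues }\
\pm\sqrt{p^2\cos^2\theta+q^2\sin^2\theta}.
\end{equation}

\subsection{Sectorial generators and known localizations}

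\begin{definition}[\cite{Ka}]
Let $\alpha\in(0,\pi/2)$ and
\[
\cS(\alpha):=\{z\in\dC:\ |\IM z|\le\tan\alpha\,\RE z\}.
\]
An operator $S$ is \textit{$\alpha$-sectorial} if $W(S)\subseteq\cS(\alpha)$. It is \textit{$m$-$\alpha$-sectorial} if, in addition, $S+\lambda I_\sH$ is surjective for some $\lambda>0$.
\end{definition}

We leave aside the self-adjoint case $\alpha=0$, which is covered by the spectral theorem. A bounded operator $S$ is $\alpha$-sectorial exactly when
\begin{equation}\label{sect}
\RE S\pm\cot\alpha\,\IM S\ge0 .
\end{equation}
In particular, by \eqref{eig}, for $\lambda\ge0$
\begin{equation}\label{sect2}
\lambda I_2+M(p,q)\ \text{ is $\alpha$-sectorial}\iff \lambda^2\ge p^2+q^2\cot^2\alpha .
\end{equation}

An $m$-$\alpha$-sectorial operator $S$ generates a $C_0$-semigroup of contractions $\exp(-tS)$, $t\ge0$. The Yosida approximations $S_\varepsilon=S(I_\sH+\varepsilon S)^{-1}$ are bounded, and
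\begin{equation}\label{Yos}
\exp(-tS)u=\lim_{\varepsilon\to+0}\exp(-tS_\varepsilon)u,\qquad u\in\sH,
\end{equation}
see \cite[Section 1.3]{Pazy}. Each $S_\varepsilon$ is $\alpha$-sectorial, because $(S_\varepsilon u,u)=(Sv,v)+\varepsilon\|Sv\|^2$ for $v=(I_\sH+\varepsilon S)^{-1}u$.

\begin{definition}[\cite{CaZag}]
Let $D_\alpha$ be the convex hull of the point $1$ and the disc $|z|\le\sin\alpha$. A contraction $T$ with $W(T)\subseteq D_\alpha$ is called \textit{quasi-sectorial} with semi-angle $\alpha$.
\end{definition}

Cachia and Zagrebnov \cite{CaZag} introduced this class in order to approximate semigroups in the operator norm, and they stated that $W(\exp(-tS))\subseteq D_\alpha$ for $m$-$\alpha$-sectorial $S$. A gap in their argument was repaired in \cite{Z08} for $\alpha\le\pi/4$. Arlinski\u{\i} and Zagrebnov then combined the contraction classes of \cite{Arl1} with Kato's mapping theorem \cite{Kato}, and obtained a smaller domain for all angles.

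\begin{proposition}[{\cite[Section 3]{AZ}}]\label{AZthm}
Put
\begin{equation}\label{Omega}
\Omega(\alpha):=\{z^2:\ 2|\IM z|\le(1-|z|^2)\tan\alpha\}.
\end{equation}
If $S$ is $m$-$\alpha$-sectorial, then $W(\exp(-tS))\subseteq\Omega(\alpha)\subseteq D_\alpha$ for all $t\ge0$. If a $C_0$-semigroup $\exp(-tS)$ satisfies the first inclusion for all small $t\ge 0$, then $S$ is $m$-$\alpha$-sectorial.
\end{proposition}

We know of no smaller domain in the literature; a later account of quasi-sectorial contractions is given in \cite{Z22}. There has been much progress on the related problem of bounding $\|f(S)\|$ by a multiple of $\sup_{\cS(\alpha)}|f|$. The solution of Crouzeix's conjecture \cite{Jin}, \cite{LS} gives the constant $2$, and Putinar and Tsikalas \cite{PT} lowered it to $\max\{\sqrt2,\sqrt{4-8\alpha/\pi}\}$. These are norm estimates, uniform in $f$, and we do not use them. Closer in kind to our result is Drury's theorem \cite{Dr}, which gives the optimal region for $W(f(A))$ when $W(A)$ lies in the closed unit disc and $f$ is a holomorphic self-map of the disc with prescribed $f(0)$.

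Theorem \ref{main} below replaces $\Omega(\alpha)$ by the best possible set. It identifies the union of the sets $W(\exp(-tS))$, over all $m$-$\alpha$-sectorial $S$, with an explicit convex domain $\Lambda(\alpha)$. The main step is a sharp lower bound for $\RE\exp(-S)$. We prove it in Section 2 and transfer it to other directions by a change of the semi-angle. In Section 3 we construct $\Lambda(\alpha)$ and the extremal generators, and in Section 4 we compare the resulting bounds with those of \cite{AZ}.

\section{Inequalities for exponentials of sectorial operators}

Our constants are expressed through four entire functions of $\tau$, all real on the real axis:
\[
\fC(\tau):=\cos\sqrt\tau,\qquad \fD(\tau):=\frac{\sin\sqrt\tau}{\sqrt\tau},\qquad
\fE:=\frac{\fD-\fC}{\tau},\qquad \fN:=\frac{1-\fD^2}{\tau}.
\]
Negative values of $\tau$ are needed too: $\fC(-\eta^2)=\cosh\eta$ and $\fD(-\eta^2)=\eta^{-1}\sinh\eta$. One checks directly that
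\begin{equation}\label{elem}
\begin{gathered}
\fC^2+\tau\fD^2=1,\qquad \fC'=-\fD/2,\qquad \fD'=-\fE/2,\\
\fE(\tau)=\int_0^1\xi^2\fD(\xi^2\tau)\,d\xi,\qquad
\fN(\tau)=\int_0^1\fD(\xi\tau)\fE(\xi\tau)\,d\xi .
\end{gathered}
\end{equation}
On $(-\infty,\pi^2)$ we have $\fD>0$. By \eqref{elem} it follows that $\fE$ and $\fN$ are positive there, and that $\fD$ and $\fE$ decrease. The partial fraction expansion of the cotangent gives
\begin{equation}\label{cot}
\frac{\fE(\tau)}{\fD(\tau)}=\frac{1-\sqrt\tau\cot\sqrt\tau}{\tau}
=\sum_{k=1}^\infty\frac{2}{k^2\pi^2-\tau}.
\end{equation}
Hence $\fE/\fD$ has a positive derivative on $(-\infty,\pi^2)$ and maps this interval onto $(0,\infty)$.

\begin{definition}\label{gammadef}
For $a>0$ let $\tau(a)$ be the unique solution $\tau<\pi^2$ of the equation $\fD(\tau)=a\,\fE(\tau)$, and put
\[
\gamma(a):=a\,\fD(\tau(a))-\fC(\tau(a)).
\]
\end{definition}

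The function $\tau(a)$ is smooth and strictly decreasing. For example, $\tau(3)=0$ and $\gamma(3)=2$.

\begin{lemma}\label{gamma}
{\rm(a)} With $\gamma=\gamma(a)$, and with $\fC,\fD,\fN$ evaluated at $\tau(a)$,
\begin{equation}\label{gid}
a\fD^2-\gamma\fC=1,\qquad \gamma^2-1=a^2\fN .
\end{equation}

{\rm(b)} If $\sigma<\pi^2$ and $\sigma\ne\tau(a)$, then $a\fD(\sigma)-\fC(\sigma)<\gamma(a)$.

{\rm(c)} One has $\gamma'(a)=\fD(\tau(a))$, and $\gamma$ is an increasing bijection of $(0,\infty)$ onto $(1,\infty)$.
\end{lemma}

\begin{proof}
(a) Since $a(\fD-\fC)=a\tau\fE=\tau\fD$, we have $a\fD^2-\gamma\fC=\tau\fD^2+\fC^2=1$. Also $\fN=\fD^2-\fE(\fD+\fC)$ by \eqref{elem}. Therefore
\[
a^2\fN=a\fD(a\fD-\fD-\fC)=a\fD\gamma-(1+\gamma\fC)=\gamma^2-1 .
\]

(b) The derivative of $a\fD-\fC$ is $(\fD-a\fE)/2$. By \eqref{cot} it is positive to the left of $\tau(a)$ and negative to the right.

(c) The same derivative vanishes at $\tau(a)$, which gives the formula for $\gamma'$. If $a\to0$, then $\tau(a)\to\pi^2$ and $\gamma(a)\to1$. Finally, $\gamma(a)\ge a-1$ by (b) with $\sigma=0$.
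\end{proof}

\begin{lemma}\label{EN}
For all $\tau<\pi^2$ one has $\sqrt{\fN(\tau)}\le4\,\fE(\tau)$.
\end{lemma}

\begin{proof}
If $-1\le\tau\le\pi^2/4$, then \eqref{elem} and monotonicity give
\[
\fN(\tau)\le\fD(-1)\fE(-1)=e^{-1}\sinh1<1,\qquad
4\fE(\tau)\ge4\fE(\pi^2/4)=32/\pi^3>1 .
\]

Let $\tau=b^2$ with $\pi/2\le b<\pi$. Then $b\sqrt{\fN}\le1$. The function $b\,\fE(b^2)=\int_0^1\xi\sin(b\xi)\,d\xi$ is concave on $[\pi/2,\pi]$. Its values at the end points are $4/\pi^2$ and $1/\pi$, so it exceeds $1/4$ throughout.

Let $\tau=-\eta^2$ with $\eta\ge1$. Then $\eta\sqrt{\fN}<\fD$. Since $\coth\eta-1/\eta$ increases,
\[
\eta\,\fE/\fD=\coth\eta-1/\eta\ge2/(e^2-1)>1/4 . \qedhere
\]
\end{proof}

Sectoriality enters the next proof only in the following form.

\begin{lemma}\label{Bform}
Let $S\in\cL(\sH)$ be $\alpha$-sectorial and let $\mu=\cot\alpha$. Then for all $f,g\in\sH$
\[
B(f,g):=\RE\bigl\{(Sf,f)+(Sg,g)+\mu\,[(Sg,f)-(Sf,g)]\bigr\}\ge0 .
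\]
\end{lemma}

\begin{proof}
The numbers $z_\pm=(S(f\pm ig),f\pm ig)$ lie in $\cS(\alpha)$, and
\[
2B(f,g)=(\RE z_++\mu\IM z_+)+(\RE z_--\mu\IM z_-).\qedhere
\]
\end{proof}

\begin{theorem}\label{real}
Let $\alpha\in(0,\pi/2)$, and let $a>0$ be determined by $\gamma(a)\sin\alpha=1$. Then every $\alpha$-sectorial $S\in\cL(\sH)$ satisfies
\[
\RE\exp(-S)\ge-e^{-a}\sin\alpha\; I_\sH .
\]
\end{theorem}

The idea is to subtract from an orbit of $\exp(-t(S-aI_\sH))$ its best $L^2$-approximation by solutions of $\varphi''+\tau(a)\varphi=0$, on an interval of variable length. The end values of the remainder solve a first order system, which has a monotone quadratic functional. The passage to this system is of the kind familiar from Krein's continuous analogue of orthogonal polynomials \cite{Kr} and from the double commutation method \cite{GT}. No result from those theories is needed.

\begin{proof}
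Write $\tau=\tau(a)$, $\gamma=\gamma(a)$ and $\mu=\cot\alpha$. By \eqref{gid},
\begin{equation}\label{mu}
\mu=\sqrt{\gamma^2-1}=a\sqrt{\fN(\tau)} .
\end{equation}
Fix $u\in\sH$. Put $Y=S-aI_\sH$, $v=\exp(-Y/2)u$, and
\[
x(r)=\cosh(rY)v,\qquad y(r)=\sinh(rY)v,\qquad 0\le r\le1/2 ,
\]
so that $x'=Yy$ and $y'=Yx$. On $\sH\times\sH$ consider the quadratic form
\[
Q(f,g):=(\gamma+1)\|f\|^2+2\RE(f,g)-(\gamma-1)\|g\|^2 .
\]
At $r=1/2$ we have $x+y=u$ and $x-y=e^a\exp(-S)u$. Hence
\begin{equation}\label{goal}
Q\bigl(x(1/2),y(1/2)\bigr)=\|u\|^2+\gamma e^{a}\RE(\exp(-S)u,u),
\end{equation}
and we must show that this number is non-negative.

\smallskip
\textit{Step 1: scalar functions.} For $0<r\le1/2$ let
\[
c(r)=\fC(\tau r^2),\quad s(r)=r\fD(\tau r^2),\quad
P(r)=\int_0^rc(\xi)^2d\xi,\quad R(r)=\int_0^rs(\xi)^2d\xi .
\]
Then $c'=-\tau s$, $s'=c$ and $c^2+\tau s^2=1$, whence
\begin{equation}\label{PR}
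P+\tau R=r,\qquad P-\tau R=cs .
\end{equation}
In the next two displays $\fC,\fD,\fE,\fN$ are evaluated at $4\tau r^2$. The double angle formulas and \eqref{PR} give
\begin{equation}\label{double}
\begin{gathered}
cs=r\fD,\qquad 2c^2=1+\fC,\qquad 2\tau s^2=1-\fC,\\
2P=r(1+\fD),\qquad 2\tau R=r(1-\fD).
\end{gathered}
\end{equation}
Consequently
\begin{equation}\label{PR2}
PR=r^4\fN,\qquad s^2P-c^2R=2r^3\fE .
\end{equation}
(Here and in \eqref{end} we divide by $\tau$; the case $\tau=0$ follows by continuity.) Put $\varkappa:=s^2/R-c^2/P$. By \eqref{elem},
\[
4r^2\fN(4\tau r^2)=\int_0^{4r^2}\fD(\xi\tau)\fE(\xi\tau)\,d\xi\le\fN(\tau).
\]
Together with \eqref{PR2}, Lemma \ref{EN} and \eqref{mu} this yields
\begin{equation}\label{kappa}
\varkappa(r)=\frac{2\fE(4\tau r^2)}{r\,\fN(4\tau r^2)}
\ge\frac1{2r\sqrt{\fN(4\tau r^2)}}\ge\frac1{\sqrt{\fN(\tau)}}=\frac a\mu .
\end{equation}

Now take $r=1/2$, so that $4\tau r^2=\tau$. Since $a\fE=\fD$, we have $\tau\fE\gamma=1-\fC\fD$, and thus $\tau\fE\cdot(\gamma\pm1)=(1\pm\fD)(1\mp\fC)$. By \eqref{double} this means that $\fE\cdot(\gamma+1)=8Ps^2$ and $\fE\cdot(\gamma-1)=8Rc^2$. Using $\fE=2cs/a$, and also \eqref{mu} and \eqref{PR2}, we obtain for $r=1/2$
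\begin{equation}\label{end}
(\gamma+1)c=4aPs,\qquad(\gamma-1)s=4aRc,\qquad\mu=4a\sqrt{PR}.
\end{equation}

\smallskip
\textit{Step 2: the remainders.} For $0<r\le1/2$ define the vectors
\[
U(r)=\frac1{P(r)}\int_0^rc(\xi)x(\xi)\,d\xi,\qquad
V(r)=\frac1{R(r)}\int_0^rs(\xi)y(\xi)\,d\xi,
\]
and put $f=x-cU$, $g=y-sV$. As $r\to0$ we have $U\to v$ and $V\to Yv$, so $f\to0$ and $g\to0$. Integration by parts gives
\[
P\,YU=\int_0^rcy'\,d\xi=cy+\tau RV,\qquad R\,YV=\int_0^rsx'\,d\xi=sx-PU .
\]
By the second relation in \eqref{PR}, these identities can be written as
\begin{equation}\label{fg}
cg=P\,(YU-V),\qquad sf=R\,(YV+\tau U).
\end{equation}
Moreover, $U'=cf/P$ and $V'=sg/R$. Therefore
\begin{equation}\label{system}
\begin{aligned}
f'&=Yg+s\,(YV+\tau U)-c^2f/P=Yg+\varkappa f,\\
g'&=Yf+c\,(YU-V)-s^2g/R=Yf-\varkappa g .
\end{aligned}
\end{equation}

\smallskip
\textit{Step 3: $Q(f,g)\ge0$.} Let $L(r):=2\RE(f,g)+\mu(\|f\|^2-\|g\|^2)$. By \eqref{system},
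\begin{align*}
\tfrac12L'&=\RE\bigl\{(Yf,f)+(Yg,g)+\mu[(Yg,f)-(Yf,g)]\bigr\}+\mu\varkappa(\|f\|^2+\|g\|^2)\\
&=B(f,g)+(\mu\varkappa-a)(\|f\|^2+\|g\|^2).
\end{align*}
This is non-negative by Lemma \ref{Bform} and \eqref{kappa}. Since $L(+0)=0$, we get $L\ge0$ on $(0,1/2]$. By \eqref{mu} we have $\gamma-1\le\mu\le\gamma+1$, and so
\begin{equation}\label{Qfg}
Q(f,g)=L+(\gamma+1-\mu)\|f\|^2+(\mu-\gamma+1)\|g\|^2\ge0 .
\end{equation}

\smallskip
\textit{Step 4: $Q(x,y)\ge Q(f,g)$ at $r=1/2$.} We expand $Q(f+cU,g+sV)$ and use \eqref{end}:
\begin{align*}
Q(x,y)-Q(f,g)={}&2\RE(sf,\,4aPU+V)+2\RE(cg,\,U-4aRV)\\
&+cs\,\bigl\{4aP\|U\|^2+2\RE(U,V)-4aR\|V\|^2\bigr\}.
\end{align*}
Substitute \eqref{fg}. The terms that contain $Y$ add up to
\[
2P\RE(YU,U)+2R\RE(YV,V)+8aPR\,\RE[(YV,U)-(YU,V)] .
\]
By \eqref{PR} with $r=1/2$, the coefficients of $\|U\|^2$, $\|V\|^2$ and $\RE(U,V)$ in the other terms are, respectively,
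\begin{gather*}
4aP(2\tau R+cs)=2aP,\qquad 4aR(2P-cs)=2aR,\\
2(\tau R-P+cs)=0 .
\end{gather*}
Since $Y+aI_\sH=S$ and $8aPR=2\mu\sqrt{PR}$, we arrive at
\[
Q(x,y)-Q(f,g)=2B\bigl(\sqrt P\,U,\sqrt R\,V\bigr)\ge0 .
\]
In view of \eqref{Qfg}, the number \eqref{goal} is non-negative.
\end{proof}

Applied in a wider sector, Theorem \ref{real} also controls the neighbouring directions.

\begin{proposition}\label{tilt}
Let $\alpha\in(0,\pi/2)$, $a>0$ and $\theta\in\dR$ satisfy $\cos\theta=-\gamma(a)\sin\alpha$. Then every $\alpha$-sectorial $S\in\cL(\sH)$ satisfies
\[
\RE\bigl(e^{-i\theta}\exp(-S)\bigr)\le e^{-a}\sin\alpha\;I_\sH .
\]
\end{proposition}

\begin{proof}
Define $\alpha_1\in(0,\pi/2)$ by $\gamma(a)\sin\alpha_1=1$, and put
\[
p=\tan\theta,\qquad q=-\frac1{\cos\theta}=\frac{\sin\alpha_1}{\sin\alpha},\qquad J=M(p,q).
\]
Then $q^2-p^2=1$ and $J^2=-I_2$. Since
\[
\sin^2\alpha\,(p^2+q^2\cot^2\alpha_1)=\sin^2\alpha\,\Bigl(\frac{q^2}{\sin^2\alpha_1}-1\Bigr)=\cos^2\alpha,
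\]
the matrices $Z_\pm=\cos\alpha\,I_2\pm\sin\alpha\,J$ are $\alpha_1$-sectorial by \eqref{sect2}. The operators $A_\pm=(\RE S\pm\cot\alpha\IM S)/(2\cos\alpha)$ are non-negative. Hence, by the criterion \eqref{sect}, the operator
\[
\widehat S:=\RE S\otimes I_2+\IM S\otimes J=A_+\otimes Z_++A_-\otimes Z_-
\]
is $\alpha_1$-sectorial on $\sH\otimes\dC^2$.

The matrices $\Pi_\pm=(I_2\mp iJ)/2$ are complementary idempotents, and $\widehat S=S\otimes\Pi_++S^*\otimes\Pi_-$. So with $T=\exp(-S)$ we have
\[
\exp(-\widehat S)=T\otimes\Pi_++T^*\otimes\Pi_-=\RE T\otimes I_2+\IM T\otimes J .
\]
The real part of this operator is $(\RE T+p\IM T)\oplus(\RE T-p\IM T)$. Theorem \ref{real}, applied to $\widehat S$ and $\alpha_1$, gives
\[
\RE T+\tan\theta\,\IM T\ge-e^{-a}\sin\alpha_1\;I_\sH .
\]
It remains to multiply by the negative number $\cos\theta=-\sin\alpha/\sin\alpha_1$.
\end{proof}

\section{The optimal domain for holomorphic contraction semigroups}

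Fix $\alpha\in(0,\pi/2)$ and put $\beta=\pi/2-\alpha$. By \eqref{cot} the function $1/b-\cot b$ increases from $0$ to $\infty$ on $(0,\pi)$. So we may define $b_0\in(0,\pi)$, $a_0$ and $\theta_0$ by
\begin{equation}\label{b0}
\frac1{b_0}-\cot b_0=\tan\alpha,\qquad a_0=b_0\cot\alpha,\qquad\theta_0=\beta+b_0 .
\end{equation}
Then $\tau(a_0)=b_0^2$ and $\gamma(a_0)=\cot\alpha\sin b_0-\cos b_0$. The addition formulas give
\begin{equation}\label{theta0}
\cos\theta_0=-\gamma(a_0)\sin\alpha<0,\qquad\sin\theta_0=\fD(b_0^2)\cos\alpha>0 .
\end{equation}
In particular, $\pi/2<\theta_0<\pi$.

\begin{definition}\label{Lambda}
Put
\[
a(\theta):=\begin{cases}
(\theta-\beta)\cot\alpha,&\beta\le\theta\le\theta_0,\\
\gamma^{-1}(-\cos\theta/\sin\alpha),&\theta_0\le\theta\le\pi,
\end{cases}
\]
where $\gamma^{-1}$ is the inverse of the function from Definition \ref{gammadef}, and
\[
h(\theta):=\begin{cases}
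\cos\theta,&|\theta|\le\beta,\\
e^{-a(|\theta|)}\sin\alpha,&\beta\le|\theta|\le\pi .
\end{cases}
\]
The domain $\Lambda(\alpha)$ is
\begin{equation}\label{Lam}
\Lambda(\alpha):=\{z\in\dC:\ \RE(e^{-i\theta}z)\le h(\theta)\ \text{ for all }\theta\in[-\pi,\pi]\}.
\end{equation}
\end{definition}

By \eqref{theta0} the two formulas for $a(\theta)$ agree at $\theta_0$. The set $\Lambda(\alpha)$ is compact, convex and symmetric with respect to the real axis.

\begin{lemma}\label{smooth}
The $2\pi$-periodic extension of $h$ is continuously differentiable. If $z\in\Lambda(\alpha)$ and $\RE(e^{-i\theta}z)=h(\theta)$, then
\[
z=\zeta(\theta):=e^{i\theta}\bigl(h(\theta)+ih'(\theta)\bigr).
\]
Here $\zeta(-\theta)=\overline{\zeta(\theta)}$, and
\begin{equation}\label{zeta}
\zeta(\theta)=\begin{cases}
1,&0\le\theta\le\beta,\\[2pt]
\exp\bigl(-(\theta-\beta)(\cot\alpha-i)\bigr),&\beta\le\theta\le\theta_0,\\[4pt]
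e^{-a(\theta)+i\theta}\Bigl(\sin\alpha-\dfrac{i\sin\theta}{\fD(\tau(a(\theta)))}\Bigr),&\theta_0\le\theta\le\pi .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
At $\theta=\beta$ both formulas for $h$ give $h=\sin\alpha$ and $h'=-\cos\alpha$. On $[\theta_0,\pi]$, Lemma \ref{gamma}(c) gives
\[
a'(\theta)=\frac{\sin\theta}{\fD(\tau(a(\theta)))\sin\alpha}.
\]
This equals $\cot\alpha$ at $\theta_0$ by \eqref{theta0}, and it vanishes at $\pi$. As $h$ is even, the first claim follows.

For $z$ as in the statement, the function $\varphi\mapsto h(\varphi)-\RE(e^{-i\varphi}z)$ has a minimum at $\theta$. Hence $\IM(e^{-i\theta}z)=h'(\theta)$, that is, $z=\zeta(\theta)$. Formula \eqref{zeta} follows from $h'=-\sin\theta$ on $[0,\beta]$ and $h'=-a'h$ on $[\beta,\pi]$.
\end{proof}

The extremal generators are $2\times2$ matrices whose numerical range touches both sides of the sector. Such matrices also occur in other extremal problems for sectors, see \cite{Cr}, \cite{LW}.

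\begin{lemma}\label{extremal}
For each $\theta\in[-\pi,\pi]$ there is a real $\alpha$-sectorial $2\times2$ matrix $S_\theta$ and a point $z\in W(\exp(-S_\theta))$ such that $\RE(e^{-i\theta}z)=h(\theta)$.
\end{lemma}

\begin{proof}
The numerical range of a real matrix is symmetric with respect to the real axis, so we may assume that $\theta\ge0$. For $\theta\le\beta$ take $S_\theta=0$. For $\beta\le\theta\le\theta_0$ take $S_\theta=b\cot\alpha\,I_2+M(0,b)$ with $b=\theta-\beta$. This matrix is $\alpha$-sectorial by \eqref{sect2}, and $\zeta(\theta)$ is an eigenvalue of $\exp(-S_\theta)$.

Let $\theta_0\le\theta\le\pi$, and write $a=a(\theta)$, $\tau=\tau(a)$, $\gamma=\gamma(a)$. Since $a\ge a_0$, we have $\tau\le b_0^2\le a^2\tan^2\alpha$. Also $a^2+\tau>0$: if $\tau=-\eta^2$ with $\eta>0$, then $\gamma>0$ gives $a>\eta\coth\eta>\eta$. So we can define $p,q\ge0$ and $S_\theta$ by
\begin{equation}\label{Stheta}
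\begin{gathered}
p^2=a^2\sin^2\alpha-\tau\cos^2\alpha,\qquad q^2=(a^2+\tau)\sin^2\alpha,\\
S_\theta=aI_2+M(p,q).
\end{gathered}
\end{equation}
Then $p^2+q^2\cot^2\alpha=a^2$, so $S_\theta$ is $\alpha$-sectorial. Since $M(p,q)^2=-\tau I_2$,
\[
\exp(-S_\theta)=e^{-a}\bigl(\fC\,I_2-\fD\,M(p,q)\bigr),
\]
where $\fC$ and $\fD$ are evaluated at $\tau$. By the second identity in \eqref{gid},
\begin{align*}
p^2\cos^2\theta+q^2\sin^2\theta&=q^2-\tau\cos^2\theta\\
&=\bigl(a^2-\tau(\gamma^2-1)\bigr)\sin^2\alpha=a^2\fD^2\sin^2\alpha .
\end{align*}
By \eqref{eig} and the first identity in \eqref{gid}, the largest eigenvalue of $\RE(e^{-i\theta}\exp(-S_\theta))$ is therefore
\[
e^{-a}(\fC\cos\theta+a\fD^2\sin\alpha)=e^{-a}(a\fD^2-\gamma\fC)\sin\alpha=h(\theta).
\]
A corresponding unit eigenvector gives the point $z$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
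Let $\alpha\in(0,\pi/2)$.

{\rm(1)} Every $m$-$\alpha$-sectorial operator $S$ satisfies
\begin{equation}\label{incl}
W(\exp(-tS))\subseteq\Lambda(\alpha),\qquad t\ge0 .
\end{equation}

{\rm(2)} No point can be removed from $\Lambda(\alpha)$. For each $z\in\Lambda(\alpha)$ and each $t>0$ there is a real $\alpha$-sectorial $2\times2$ matrix $S$ with $z\in W(\exp(-tS))$. The boundary of $\Lambda(\alpha)$ consists of the curve \eqref{zeta} and its complex conjugate.

{\rm(3)} If a $C_0$-semigroup $\exp(-tS)$ satisfies \eqref{incl} along some sequence $t_n\to+0$, then $S$ is $m$-$\alpha$-sectorial.
\end{theorem}

\begin{proof}
(1) The set $\Lambda(\alpha)$ is closed, and the operators $tS_\varepsilon$ in \eqref{Yos} are bounded and $\alpha$-sectorial. So it suffices to prove that
\begin{equation}\label{supp}
\RE\bigl(e^{-i\theta}\exp(-S)\bigr)\le h(\theta)\,I_\sH,\qquad|\theta|\le\pi,
\end{equation}
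for all bounded $\alpha$-sectorial $S$. For $\theta_0\le\theta\le\pi$ this is Proposition \ref{tilt}.

Let $\beta\le\theta\le\theta_0$ and $\delta=\theta_0-\theta$. Since $\cot\alpha-i\in\cS(\alpha)$, the operator $S+\delta(\cot\alpha-i)I_\sH$ is $\alpha$-sectorial. For this operator and the angle $\theta_0$, inequality \eqref{supp} reads
\[
e^{-\delta\cot\alpha}\RE\bigl(e^{-i\theta}\exp(-S)\bigr)\le e^{-a_0}\sin\alpha\;I_\sH .
\]
As $a_0-\delta\cot\alpha=a(\theta)$, we obtain \eqref{supp} for $S$ and $\theta$. Replacing $S$ by $S^*$ covers $-\pi\le\theta\le-\beta$.

In particular, $\RE\bigl(e^{\pm i\beta}(\exp(-S)-I_\sH)\bigr)\le0$. If $|\theta|\le\beta$, then $e^{-i\theta}$ is a linear combination of $e^{i\beta}$ and $e^{-i\beta}$ with non-negative coefficients. This gives \eqref{supp} for the remaining angles.

(2) By part (1) and Lemma \ref{smooth}, the point found in Lemma \ref{extremal} is $\zeta(\theta)$. Thus $\zeta(\theta)\in W(\exp(-S_\theta))\subseteq\Lambda(\alpha)$. It is a boundary point, because it gives equality in \eqref{Lam}. Conversely, since $h$ is continuous, each boundary point of $\Lambda(\alpha)$ gives equality in \eqref{Lam} for some $\theta$, and so it equals $\zeta(\theta)$.

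By compactness and symmetry, any $z\in\Lambda(\alpha)$ lies on a vertical segment whose ends are boundary points $\zeta(\theta)$ and $\overline{\zeta(\theta)}$. Both ends belong to $W(\exp(-S_\theta))$, because $S_\theta$ is real. By convexity so does $z$, and we take $S=S_\theta/t$.

(3) The conditions in \eqref{Lam} with $\theta=\pm\beta$ say that $1-z\in\cS(\alpha)$. Hence for a unit vector $u\in\dom S$
\[
(Su,u)=\lim_{n\to\infty}\frac{1-(\exp(-t_nS)u,u)}{t_n}\in\cS(\alpha).
\]
Since $-S$ generates a $C_0$-semigroup, $S+\lambda I_\sH$ is surjective for large $\lambda$.
\end{proof}

The set $\Omega(\alpha)$ is closed under multiplication \cite{AZ}. The optimal domain keeps this property.

\begin{corollary}\label{compare}
For every $\alpha\in(0,\pi/2)$ the set $\Lambda(\alpha)$ is a multiplicative semigroup, and $\Lambda(\alpha)\subsetneq\Omega(\alpha)$. Its boundary points $\zeta(\theta)$ with $\beta<|\theta|\le\theta_0$ are interior points of $\Omega(\alpha)$.
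\end{corollary}

\begin{proof}
Let $z_1,z_2\in\Lambda(\alpha)$. By Theorem \ref{main}(2), $z_k=(\exp(-S_k)u_k,u_k)$ with $\alpha$-sectorial matrices $S_k$ and unit vectors $u_k$. The matrix $S=S_1\otimes I_2+I_2\otimes S_2$ is $\alpha$-sectorial, and the vector $u_1\otimes u_2$ shows that $z_1z_2\in W(\exp(-S))\subseteq\Lambda(\alpha)$.

The inclusion $\Lambda(\alpha)\subseteq\Omega(\alpha)$ follows from Theorem \ref{main}(2) and Proposition \ref{AZthm}. For $\beta<\theta\le\theta_0$ we have $\zeta(\theta)=z^2$, where $z=\exp(-b(\cot\alpha-i))$ and $b=(\theta-\beta)/2>0$. For this $z$ the inequality in \eqref{Omega} is strict, because $|\sin b|<b<\tan\alpha\,\sinh(b\cot\alpha)$. The map $z\mapsto z^2$ is open, so $\zeta(\theta)$ is interior to $\Omega(\alpha)$. Negative $\theta$ follow by symmetry. In particular, the two sets differ.
\end{proof}

\section{Sharp bounds for the real and imaginary parts}

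\subsection{Earlier estimates}

Let $\nu(\alpha):=\max\{|\IM z|:z\in\Omega(\alpha)\}$. From Proposition \ref{AZthm} and the identity
\begin{equation}\label{square}
\RE\exp(-tS)=\bigl(\RE\exp(-tS/2)\bigr)^2-\bigl(\IM\exp(-tS/2)\bigr)^2,
\end{equation}
Arlinski\u{\i} and Zagrebnov \cite{AZ} deduced that
\begin{equation}\label{old}
\|\IM\exp(-tS)\|\le\nu(\alpha),\qquad\RE\exp(-tS)\ge-\nu(\alpha)^2I_\sH .
\end{equation}
By \eqref{Omega}, $\nu(\alpha)/\alpha\to\max_{0\le\xi\le1}\xi(1-\xi^2)=2/(3\sqrt3)$ as $\alpha\to0$. The next theorem gives the best constants in \eqref{old}. It shows that the second estimate does not have the right order for small angles.

\begin{theorem}\label{bounds}
Let $\alpha\in(0,\pi/2)$, and put $m(\alpha):=e^{-a}\sin\alpha$, where $\gamma(a)\sin\alpha=1$. For every $m$-$\alpha$-sectorial operator $S$ and every $t\ge0$,
\begin{equation}\label{new}
\|\IM\exp(-tS)\|\le e^{-\alpha\cot\alpha}\sin\alpha,\qquad
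\RE\exp(-tS)\ge-m(\alpha)\,I_\sH .
\end{equation}
Both constants are attained. They satisfy
\begin{equation}\label{strict}
e^{-\alpha\cot\alpha}\sin\alpha<\nu(\alpha),\qquad
e^{-(\pi/2+\alpha)\cot\alpha}\sin\alpha<m(\alpha)<\nu(\alpha)^2,
\end{equation}
and
\begin{equation}\label{asympt}
m(\alpha)\sim\frac{\alpha^2}{2e\ln(1/\alpha)}\qquad\text{as }\alpha\to0 .
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{bounds}}

\begin{proof}
Since $\beta<\pi/2<\theta_0$, we have $h(\pm\pi/2)=e^{-\alpha\cot\alpha}\sin\alpha$. Also $h(\pi)=m(\alpha)$. So \eqref{new} follows from Theorem \ref{main}(1), and the constants are attained by Lemma \ref{extremal}.

By Corollary \ref{compare} the point $\zeta(\pi/2)$ is interior to $\Omega(\alpha)$. Its imaginary part is $h(\pi/2)$, whence $h(\pi/2)<\nu(\alpha)$. Since $m(\alpha)$ is the best constant, \eqref{square} gives $m(\alpha)\le h(\pi/2)^2<\nu(\alpha)^2$.

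Next put $b_1=\pi/2+\alpha$ and $a_1=b_1\cot\alpha$. From $\theta_0<\pi$ we get $b_0<b_1<\pi$, and therefore $\tau(a_1)<\tau(a_0)=b_0^2<b_1^2$. By Lemma \ref{gamma}(b),
\[
\gamma(a_1)>a_1\fD(b_1^2)-\fC(b_1^2)=\cot\alpha\cos\alpha+\sin\alpha=1/\sin\alpha=\gamma(a).
\]
Thus $a<a_1$, which completes the proof of \eqref{strict}.

Finally, let $\alpha\to0$. Then $a\to\infty$ and $\tau(a)=-\eta^2$ with $\eta\to\infty$. By \eqref{cot} and Definition \ref{gammadef},
\begin{gather*}
a=\frac{\eta^2}{\eta\coth\eta-1}=\eta+1+o(1),\\
\frac1{\sin\alpha}=\frac{\sinh\eta}{\eta}\,(a-\eta\coth\eta)\sim\frac{e^\eta}{2\eta}.
\end{gather*}
Hence $\eta\sim\ln(1/\alpha)$ and $m(\alpha)\sim\alpha e^{-\eta-1}\sim\alpha^2/(2e\eta)$. This is \eqref{asympt}.
\end{proof}

\begin{remark}
For $\alpha=\pi/6$ one has $a=3$, so $m(\pi/6)=e^{-3}/2\approx0.0249$, while $\nu(\pi/6)^2\approx0.0446$. The extremal generator \eqref{Stheta} and its exponential are
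\[
S=\frac32\begin{pmatrix}3&1\\-1&1\end{pmatrix},\qquad
\exp(-S)=\frac{e^{-3}}2\begin{pmatrix}-1&-3\\3&5\end{pmatrix}.
\]
\end{remark}

\section{Conclusion}

We close with three comments.

(a) For every $m$-$\alpha$-sectorial $S$ with $\alpha\in(0,\pi/2)$ we now have
\[
W(\exp(-tS))\subseteq\Lambda(\alpha)\subsetneq\Omega(\alpha)\subseteq D_\alpha,\qquad t\ge0 .
\]
By Theorem \ref{main}(2), no localization that depends only on $\alpha$ and $t$ can improve the first inclusion for $t>0$, even in dimension two.

(b) Normal generators do not fill $\Lambda(\alpha)$. The minimum of $\RE e^{-z}$ over $\cS(\alpha)$ is
\[
\min_{b\ge0}e^{-b\cot\alpha}\cos b=-e^{-(\pi/2+\alpha)\cot\alpha}\sin\alpha,
\]
and by \eqref{strict} this is larger than $-m(\alpha)$. So for every $\alpha\in(0,\pi/2)$ the closed convex hull of $\exp(-\cS(\alpha))$ is too small to contain all the sets $W(\exp(-tS))$, although it shares the two spiral arcs with the boundary of $\Lambda(\alpha)$.

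(c) Our results concern real times $t$. For complex times one needs sectors that are not symmetric about the real axis. The proofs of Theorem \ref{real} and Proposition \ref{tilt} use this symmetry, and we have not determined the optimal domain without it.

\end{document}
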